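\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}_1}
\newcommand{\Wb}{\overline{\mathcal{W}}}
\newcommand{\mom}{\mathsf{m}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sn}[1]{\|#1\|_\infty}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Note}[theorem]{Note}
\numberwithin{equation}{section}

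\begin{document}
\title[Fast sparse networks]{Fast sparse networks: the optimal rate of averaging and a criterion for uniformity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ diffusing particles coupled through a sparse network, whose links are created at position-dependent rates and live for a time of order $\ep$. Barr\'e, Dobson, Ottobre and Zatorska showed that the empirical measure follows a non-linear Fokker--Planck equation with mean square error $O(1/N+N\ep)$, and they expected this to be optimal. We prove that the true order is $1/N+\ep^2$, so that no relation between $N$ and $\ep$ is needed, and we identify the two leading terms of the error. When the external potential is convex at infinity, we prove that the estimate holds uniformly in time, for all initial laws, \emph{if and only if} the limit equation has a globally attracting and linearly stable equilibrium.

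\vspace{5pt}
\noindent{\sc AMS Classification (MSC 2020).} 60K35, 60J60, 60F05, 35Q84, 82C31.
\end{abstract}
\maketitle

\section{Introduction}
When each of $N$ diffusing particles interacts weakly with all the others, their empirical measure is described for large $N$ by a non-linear Fokker--Planck equation \cite{Sznitman}. On a fixed network of bounded average degree this fails, because neighbours remain correlated \cite{ORS,LRW}. The models of \cite{BDZ,BCDPZ}, which come from biology, lie between these two situations. A particle has $O(1)$ neighbours at any moment, but links are broken and formed on a short time scale $\ep$, so it meets many partners over a time of order one. The question is how fast the network has to be for a mean-field description to be valid, and for how long that description stays valid.

Barr\'e, Dobson, Ottobre and Zatorska \cite[Theorem 2.1]{BDOZ} gave a rigorous answer. For a test function in $C_b^2$ they bounded the mean square error by $C(1/N+N\ep)$ on bounded time intervals. They obtained the same bound uniformly in time when the external potential is strongly convex, with a convexity constant that is large compared with the interaction. This is informative only for $N\ep\ll1$. They expected the dependence on $N$ and $\ep$ to be optimal, on the grounds that a given pair is linked at rate of order $(N\ep)^{-1}$.

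\smallskip
We know of no later improvement for this model, and mention the work closest to ours. Uniform in time averaging has been developed further in \cite{CDGOS,SS,XZ}, for slow-fast systems of fixed dimension. Recent mean-field limits for co-evolving networks \cite{Ayi,CNP,FZ} concern weighted networks in the mean-field scaling. For the random batch method with time step $\tau$, a bound $O(1/N+\tau^2)$ on the scaled relative entropy is proved in \cite{HJL}; see also \cite{LWJ}. The rate is analogous to ours, but there the interaction graph consists of disjoint batches of fixed size, resampled independently of the positions.

For ordinary mean-field systems, uniform in time estimates are known under convexity or weak interaction \cite{DEGZ,LLF}. Delarue and Tse \cite{DT} derive them on the torus from the long-time behaviour of the linearised equation, and we adopt their point of view. On $\R^n$, linear stability is related to non-linear stability and to metastability in \cite{Cormier,CC}; our linear stability condition is that of \cite{CC}. It is also well known that a uniform approximation cannot hold for all initial laws if there are several equilibria; see the discussions in \cite{LLF,CC}.

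\medskip
Our main result is Theorem \ref{thm:main}. Under the hypotheses of \cite{BDOZ} it gives the bound $C(1/N+\ep^2)$, for all Lipschitz test functions. For potentials that are convex at infinity it also gives a necessary and sufficient condition, involving the limit equation alone, for this bound to be uniform in time. Theorem \ref{thm:clt} computes the error to leading order and shows that the rate cannot be improved.

There are three difficulties. Firstly, the force along a link may grow linearly with its length, and links stretch one another through a graph whose maximal degree is unbounded. We control the lengths uniformly in $N$ by an expansion over space-time clusters of links (Lemma \ref{lem:links}). Secondly, we need a norm in which the empirical measure fluctuates at order $N^{-1/2}$ in every dimension, and which controls the mean force although the kernel is only $C^2$. Vector-valued test functions provide one. Thirdly, the stability assumption gives no contraction away from equilibrium. We show that at any given late time the system is far from equilibrium with probability $O(1/N+\ep^2)$, and linearise on the complementary event.

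\medskip
Section \ref{sec:model} contains the model, the results and the assumptions. Section \ref{sec:main} reduces the upper bounds to an averaging estimate, proved in Section \ref{sec:av}, and to two many-particle estimates, proved in Section \ref{sec:mf}. Section \ref{sec:opt} proves the optimality statements. The appendices contain standard linear estimates and examples.

\section{Description of the model and statement of main results}\label{sec:model}
\subsection{Description of the model}
The state of the system consists of positions $X^1_t,\dots,X^N_t\in\R^n$ and a symmetric matrix $A(t)$ with entries in $\{0,1\}$ and zero diagonal. We omit the dependence on $N\ge2$ and $\ep>0$ from the notation. The positions solve
\begin{equation}\label{slow}
dX^i_t=-\nabla V(X^i_t)\,dt+F^i_t\,dt+\sqrt{2D}\,dB^i_t,\qquad F^i_t:=\sum_{j}A_{ij}(t)K(X^j_t-X^i_t),
\end{equation}
where $D>0$ and the $B^i$ are independent standard Brownian motions. For $i<j$, the entry $A_{ij}=A_{ji}$ jumps
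\begin{equation}\label{fast}
1\to0\ \text{ at rate }\ \frac{\nu_d}{\ep},\qquad\quad 0\to1\ \text{ at rate }\ \frac{\nu_f}{N\ep}\,\varphi(X^j_t-X^i_t).
\end{equation}
Here $\nu_d,\nu_f>0$, and $\varphi:\R^n\to[0,1]$ is an even $C^2$ function with $\varphi(z)=0$ for $|z|\ge R$. The model of \cite{BDOZ} is the case $\varphi(z)=\varphi_R(|z|)$. An explicit construction of the process is given in Section \ref{sec:links}.

\subsection{Main results}
If the positions are frozen, the equilibrium probability of the link $\{i,j\}$ is $q(X^j-X^i)/N+O(N^{-2})$, where $q:=(\nu_f/\nu_d)\varphi$. This leads to the effective kernel and mean force
\[
\bar K:=qK,\qquad (\bar K\star\zeta)(x):=\int\bar K(y-x)\,\zeta(dy),
\]
and to the equation
\begin{equation}\label{macro}
\partial_t\rho_t=D\Delta\rho_t+\nabla\cdot\big(\rho_t(\nabla V-\bar K\star\rho_t)\big).
\end{equation}
We write $\mu_t:=\frac1N\sum_i\delta_{X^i_t}$ and $\ip{\zeta,u}:=\int u\,d\zeta$. The hypotheses are listed in Section \ref{sec:hyp}. In words, \ref{A1} and \ref{H1} follow from the standing assumptions of \cite{BDOZ}, and \ref{H2} says that $V$ is convex at infinity. Condition \ref{S} says that \eqref{macro} has a globally attracting, linearly stable equilibrium.

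\begin{theorem}\label{thm:main}
Assume \ref{A1} and \ref{H1}. There is $\ep_0\in(0,1]$, independent of $N$ and $\rho_0$, such that the following holds.
\begin{description}
\item[a)] There is $C>0$ such that, for all $N$, all $\ep\le\ep_0$, all $t\ge0$ and all Lipschitz $u:\R^n\to\R$,
\begin{equation}\label{finite}
\E\ip{\mu_t-\rho_t,u}^2\le Ce^{Ct}\,\Lip(u)^2\Big(\frac1N+\ep^2\Big).
\end{equation}
\item[b)] If \ref{H2} and \ref{S} hold, there is $C>0$ such that, for all such $N$, $\ep$ and $u$,
\begin{equation}\label{unif}
\sup_{t\ge0}\E\ip{\mu_t-\rho_t,u}^2\le C\,\Lip(u)^2\Big(\frac1N+\ep^2\Big).
\end{equation}
\item[c)] Conversely, assume \ref{H2}. Suppose that for every initial law $\rho_0$ with finite second moment and every $u\in C_b^2(\R^n)$ there is a constant $C(\rho_0,u)$ such that
\begin{equation}\label{old}
\sup_{t\ge0}\E\ip{\mu_t-\rho_t,u}^2\le C(\rho_0,u)\Big(\frac1N+N\ep\Big)\qquad\text{for all $N$ and all }\ep\le\ep_0.
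\end{equation}
Then \ref{S} holds.
\end{description}
\end{theorem}

To describe the error itself, fix $t>0$ and $u\in C^2_b(\R^n)$. Let $f_s=U_{s,t}u$ solve the backward equation linearised along $(\rho_s)$, and let $\cL_s$ be the generator of one particle in the field of $\rho_s$; see \eqref{ops} and \eqref{duhamel}. Put
\[
h_s(x,y):=\nu_d^{-1}K(y-x)\cdot\nabla f_s(x),\qquad \chi_s(dx,dy):=q(y-x)\rho_s(dx)\rho_s(dy).
\]
Let $\cL^{(2)}_s:=\cL_s^x+\cL_s^y+K(y-x)\cdot\nabla_x+K(x-y)\cdot\nabla_y$ be the generator of a linked pair. For $c\ge0$ define
\begin{align}
\sigma_t^2(u)&:=\mathrm{Var}_{\rho_0}(f_0)+2D\int_0^t\ip{\rho_s,|\nabla f_s|^2}\,ds,\label{var}\\
b_t(u)&:=c\,\ip{\rho_0\otimes\rho_0,h_0}-\ip{\chi_t,h_t}+\int_0^t\ip{\chi_s,(\partial_s+\cL_s^{(2)})h_s}\,ds.\label{bias}
\end{align}
The last integrand is a continuous function involving only two derivatives of $f$; see \eqref{Dh}.

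\begin{theorem}\label{thm:clt}
Assume \ref{A1} and \ref{H1}. Let $N\to\infty$ and $\ep\to0$ along any sequence on which the initial link probability $p_N$ satisfies $Np_N\to c$. Then
\[
\ip{\mu_t-\rho_t,u}=N^{-1/2}G_N+\ep\,b_t(u)+(N^{-1/2}+\ep)\,o_N,
\]
where $G_N$ converges in law to $\mathcal N(0,\sigma^2_t(u))$ and $o_N\to0$ in probability. In particular,
\begin{equation}\label{lower}
\liminf\frac{\E\ip{\mu_t-\rho_t,u}^2}{1/N+\ep^2}\ge\min\{\sigma_t^2(u),\,b_t(u)^2\}.
\end{equation}
\end{theorem}

\begin{Note}\label{note:main}
We record some consequences.
\begin{itemize}[leftmargin=*]
\item The empirical measure converges whenever $N\to\infty$ and $\ep\to0$. What has to be fast is the renewal of the partners of a given particle, at rate $1/\ep$. Most pairs need never be linked. For bounded $u$ the restriction $\ep\le\ep_0$ is immaterial, since the error is at most $4\sn u^2$.
\item The rate is optimal. By dominated convergence, as $t\to0$ we have $\sigma^2_t(u)\to\mathrm{Var}_{\rho_0}(u)$ and
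\[
b_t(u)\to\nu_d^{-1}\iint\big(c-q(y-x)\big)K(y-x)\cdot\nabla u(x)\,\rho_0(dx)\rho_0(dy).
\]
For example, take $K(z)=z$, no initial links, and a smooth compactly supported density $\rho_0$ with $\chi_0\ne0$. Let $u=|x|^2/2$ near the support of $\rho_0$. By symmetry the last limit equals $(2\nu_d)^{-1}\ip{\chi_0,|y-x|^2}>0$. Thus the right side of \eqref{lower} is positive for small $t>0$, whatever $V$ is.
\item The critical scale is $\ep\sim N^{-1/2}$. If $\sqrt N\ep\to\ell<\infty$, then $\sqrt N\ip{\mu_t-\rho_t,u}$ converges in law to $\mathcal N(\ell b_t(u),\sigma_t^2(u))$. If $\sqrt N\ep\to\infty$, then $\ep^{-1}\ip{\mu_t-\rho_t,u}\to b_t(u)$ in probability. The variance \eqref{var} is that of the classical mean-field fluctuation theorem \cite{FM}.
\item Under \ref{H2}, three statements are equivalent: \ref{S}; the bound \eqref{unif} for every $\rho_0$; and the weaker bound \eqref{old}, which has the form of that in \cite{BDOZ}, for every $\rho_0$.
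\end{itemize}
\end{Note}

\subsection{Setting, notation and assumptions}\label{sec:hyp}
Let $\mom_k(\zeta):=\int|x|^k\zeta(dx)$, let $\cP_2$ be the set of probability measures on $\R^n$ with $\mom_2<\infty$, and let $\W$ be the Wasserstein distance of order one. We denote by $\cC$ the space of $C^2$ functions with bounded first and second derivatives, and by $C_b^2$ the Banach space of its bounded elements.
\begin{enumerate}[label=\textbf{\textup{[A.\arabic*]}}]
\item\label{A1} The $X_0^i$ are i.i.d.\ with law $\rho_0\in\cP_2$. The $A_{ij}(0)$, $i<j$, are i.i.d.\ Bernoulli with parameter $p_N$, and $c_0:=\sup_NNp_N<\infty$. These two families and the driving noises are independent.
\end{enumerate}
\begin{enumerate}[label=\textbf{\textup{[H.\arabic*]}}]
\item\label{H1} The components of $K$ and of $\nabla V$ belong to $\cC$.
\item\label{H2} There are $\kappa>0$ and $\kappa'\ge0$ such that, for all $x,y$,
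\[
(x-y)\cdot(\nabla V(x)-\nabla V(y))\ge\kappa|x-y|^2-\kappa'|x-y|.
\]
\end{enumerate}
We assume \ref{A1} and \ref{H1} throughout. Then $\bar K$ is $C^2$ with compact support. By the solution of \eqref{macro} we mean the law of the associated McKean--Vlasov diffusion \cite{Sznitman}, and we write $\rho_t=S_t\rho_0$. Each $S_t$ is Lipschitz on $(\cP_2,\W)$, by synchronous coupling.

Given a weakly continuous curve $(\zeta_s)$ of probability measures, set
\begin{equation}\label{ops}
\begin{gathered}
\cL_V:=D\Delta-\nabla V\cdot\nabla,\qquad \cL_s:=\cL_V+(\bar K\star\zeta_s)\cdot\nabla,\\
\cB_sf(y):=\int\bar K(y-x)\cdot\nabla f(x)\,\zeta_s(dx).
\end{gathered}
\end{equation}
Note that
\begin{equation}\label{Bbound}
\|\cB_sf\|_{C^2_b}\le C\ip{\zeta_s,|\nabla f|}.
\end{equation}
Let $P_{s,t}$ be the transition operators of the diffusion generated by $\cL_s$. For $u\in\cC$, the solution $f_s=U_{s,t}u$ of $(\partial_s+\cL_s+\cB_s)f=0$, $f_t=u$, is defined by iterating
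\begin{equation}\label{duhamel}
U_{s,t}u=P_{s,t}u+\int_s^tP_{s,r}\cB_rU_{r,t}u\,dr.
\end{equation}
When $\zeta_s\equiv\rho_\infty$ is a stationary solution, we write $P_{t-s}$, $U_{t-s}$ and $\cB$. Then $U_t$ is the semigroup dual to the linearisation of \eqref{macro} at $\rho_\infty$.
\begin{enumerate}[label=\textbf{\textup{[S]}}]
\item\label{S} Equation \eqref{macro} has a stationary solution $\rho_\infty\in\cP_2$ such that
\begin{enumerate}[label=\textbf{\textup{[S.\arabic*]}},ref=\textbf{\textup{[S.\arabic*]}}]
\item\label{S1} $\W(S_t\zeta,\rho_\infty)\to0$ as $t\to\infty$, for every $\zeta\in\cP_2$;
\item\label{S2} for some $C,\lambda>0$, we have $\sn{\nabla U_tu}\le Ce^{-\lambda t}\sn{\nabla u}$ for all $u\in\cC$ and $t\ge0$.
\end{enumerate}
\end{enumerate}
From now on $\theta:=N^{-1/2}+\ep$ and $\ep\le\ep_0$, where $\ep_0$ is given by Lemma \ref{lem:links}. Constants $C$ may depend on the coefficients of the model, on $c_0$ and on $\rho_0$. Unless we say otherwise, they do not depend on $N$, $\ep$, time or the test function.

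\begin{Note}
Hypothesis \ref{H1} is that of \cite{BDOZ}, and allows unbounded forces such as springs. The assumptions made there on the initial data imply \ref{A1}, because they bound the mean initial degree. No rate is required in \ref{S1}. In Appendix \ref{app:ex} we verify \ref{S} under the convexity assumption of \cite{BDOZ}. We also verify it, for any $V$ satisfying \ref{H2}, when the average degree is small, and when $\bar K$ derives from a positive definite potential of arbitrary strength.
\end{Note}

\section{Proof of Theorem \ref{thm:main}, parts a) and b)}\label{sec:main}
We use test functions with values in $\R^m$, for arbitrary $m$, and we equip $\R^m$ with the $\ell^{2n}$ norm, denoted by $|\cdot|_*$. No constant will depend on $m$. Operators act componentwise. We let $\sn{\nabla f}$ and $\sn{\nabla^2f}$ be the suprema of $|\partial_vf(x)|_*$ and $|\partial_v\partial_{v'}f(x)|_*$ over $x$ and over Euclidean unit vectors $v,v'$. For a random vector $Z$ put $\|Z\|:=(\E|Z|_*^2)^{1/2}$. For a random difference $\eta$ of two probability measures put
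\[
\tn\eta:=\sup\big\{\|\ip{\eta,u}\|:\ m\ge1,\ u:\R^n\to(\R^m,|\cdot|_*)\text{ deterministic and $1$-Lipschitz}\big\}.
\]

The function $\Psi=|\cdot|_*^2$ satisfies $\Psi(x+y)\le\Psi(x)+\Psi'(x)y+(2n-1)|y|_*^2$. This is the $2$-smoothness of $\ell^{2n}$; see \cite{Pinelis}. Applied to sums of independent centred vectors, it gives
\begin{equation}\label{init}
\tn{\mu_0-\rho_0}\le CN^{-1/2}.
\end{equation}
Combined with It\^o's formula for mollifications of $\Psi$, it gives
\begin{equation}\label{mart}
\Big\|\sum_k\int_r^t\phi^k_s\,dm^k_s\Big\|^2\le(2n-1)\sum_k\E\int_r^t|\phi_s^k|_*^2\,d\ip{m^k}_s
\end{equation}
for predictable $\phi^k$, when the $m^k$ are independent scalar Brownian motions, or compensated counting processes without common jumps.

Call $f\in C^{1,2}([r,t]\times\R^n;\R^m)$ \emph{admissible} if, with $g:=(\partial_s+\cL_V)f$, the derivatives $\nabla f$, $\nabla^2f$ and $\nabla g$ exist and are bounded and jointly continuous. For such $f$ set
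\begin{gather*}
\Gamma_s(f):=\sn{\nabla f_s}+\sn{\nabla^2f_s}+\sn{\nabla g_s},\\
[f]_{r,t}:=\sup_{r\le s\le t}\big(\sn{\nabla f_s}+\ep\sn{\nabla^2f_s}\big)+\int_r^t\Gamma_s(f)\,ds.
\end{gather*}
We allow $f$ to depend measurably on $X_r$. In that case the suprema in $\sn\cdot$ are also taken over this parameter. The \emph{defect}
\begin{equation}\label{defect}
\cR_{r,t}(f):=\ip{\mu_t,f_t}-\ip{\mu_r,f_r}-\int_r^t\ip{\mu_s,\,g_s+(\bar K\star\mu_s)\cdot\nabla f_s}\,ds
\end{equation}
vanishes if $\mu$ is replaced by a solution of \eqref{macro}. In Section \ref{sec:av} we prove the averaging estimate
\begin{equation}\label{av}
\|\cR_{r,t}(f)\|\le C\theta\,[f]_{r,t}\qquad\text{for all $0\le r\le t$ and all admissible $f$}.
\end{equation}
In Section \ref{sec:mf} we deduce from it that
\begin{equation}\label{mfT}
\tn{\mu_t-\rho_t}\le Ce^{Ct}\theta,
\end{equation}
and, under \ref{H2} and \ref{S}, that
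\begin{equation}\label{mfU}
\sup_{t\ge0}\tn{\mu_t-\rho_t}\le C\theta.
\end{equation}
Parts a) and b) follow from \eqref{mfT} and \eqref{mfU} by taking $m=1$.

\section{The averaging estimate: proof of \eqref{av}}\label{sec:av}
Define the degree of particle $i$ and the total excess length of its links by
\[
d_i(t):=\sum_jA_{ij}(t),\qquad \xi_i(t):=\sum_jA_{ij}(t)\big(|X^j_t-X^i_t|-R-1\big)_+.
\]
Then $|F^i|\le C(d_i+\xi_i)$ and $\xi_i\le d_i\xi_i$. The following lemma, proved at the end of the section, contains all that we need to know about the network.

\begin{lemma}\label{lem:links}
For every $k\ge1$, $\E\,d_i(t)^k$ is bounded uniformly in $N,\ep,i,t$. Moreover there is $\ep_0\in(0,1]$, independent of $N$ and $\rho_0$, such that for $\ep\le\ep_0$ and all $N,i,t$,
\[
\|d_i(t)\,\xi_i(t)\|\le C\big(\ep+e^{-at/\ep}\big),\qquad a:=\nu_d/32.
\]
\end{lemma}

\subsection{Heuristics: the size of the corrector}
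As is usual in averaging \cite{PS}, and as in \cite{BDOZ}, we add to the observable a corrector which is linear in $A$. In \cite{BDOZ} the product $N\ep$ appears for two reasons. The first is that each of the $N$ terms of the corrector is bounded by the same norm of the observable. For the observable $\ip{\mu,f}$, however, each term carries a factor $1/N$, so the correction is $O(\ep)$. The second is that degrees are bounded by $N$ when link lengths are estimated. But during its life a link typically meets $O(1)$ other links, each for a time $O(\ep)$. A chain of $k$ links should therefore contribute $(C\ep)^k$ to its length, and Lemma \ref{lem:links} makes this precise.

\subsection{Proof of \eqref{av}}
Let $J$ be a vector field with components in $\cC$, equal to $K$ on $\{|z|\le R+1\}$. Thus $qJ=\bar K$. Define
\[
h_s(x,y):=\nu_d^{-1}J(y-x)\cdot\nabla f_s(x),\qquad H_s:=\frac1N\sum_{i,j}A_{ij}(s)\,h_s(X^i_s,X^j_s).
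\]
For $i\neq j$, the It\^o differential of $h_s(X^i_s,X^j_s)$ is
\[
\big(\cD h+F^i\cdot\nabla_xh+F^j\cdot\nabla_yh\big)ds+\sqrt{2D}\,\big(\nabla_xh\cdot dB^i+\nabla_yh\cdot dB^j\big),
\]
where $\cD=\partial_s+\cL_V^x+\cL_V^y$. With $J$ evaluated at $y-x$ and $f,g$ at $x$,
\begin{equation}\label{Dh}
\begin{split}
\nu_d\,\cD h={}&J\cdot\big(\nabla g+\nabla^2V(x)\nabla f\big)-2D\sum_{k,l}\partial_kJ_l\,\partial_{kl}f\\
&+\big[2D\Delta J-\big((\nabla V(y)-\nabla V(x))\cdot\nabla\big)J\big]\cdot\nabla f.
\end{split}
\end{equation}
To justify this for admissible $f$, mollify $f$ in space. Since $(\partial_s+D\Delta)f=g+\nabla V\cdot\nabla f$ has a continuous gradient, the resulting $h$, $\nabla_{x,y}h$ and $\cD h$ converge locally uniformly as the mollification is removed.

By \eqref{fast}, for $i\ne j$,
\begin{equation}\label{dA}
dA_{ij}=\frac{\nu_d}\ep\Big(-A_{ij}+\frac{1-A_{ij}}N\,q(X^j-X^i)\Big)ds+d\tilde A_{ij},
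\end{equation}
where $\tilde A_{ij}$ is a difference of two compensated counting processes. Adding the differentials of $\ip{\mu_s,f_s}$ and $\ep H_s$, we obtain
\begin{equation}\label{identity}
\cR_{r,t}(f)=M^0+\ep(M^1+M^2)+\ep\Big(H_r-H_t+\int_r^tQ_s\,ds\Big)+\int_r^t(E^1_s-E^2_s)\,ds.
\end{equation}
Here, with $h$ and its derivatives evaluated at $(s,X_s^i,X_s^j)$,
\begin{gather*}
M^0:=\frac{\sqrt{2D}}N\sum_i\int_r^t\nabla f_s(X_s^i)\cdot dB^i,\qquad M^2:=\frac1N\sum_{i\ne j}\int_r^th\,d\tilde A_{ij},\\
M^1:=\frac{\sqrt{2D}}N\sum_{i,j}\int_r^tA_{ij}\big(\nabla_xh\cdot dB^i+\nabla_yh\cdot dB^j\big),\\
Q_s:=\frac1N\sum_{i,j}A_{ij}\big(\cD h+F^i\cdot\nabla_xh+F^j\cdot\nabla_yh\big),\\
E^1_s:=\frac1N\sum_{i,j}A_{ij}\,(K-J)(X^j-X^i)\cdot\nabla f_s(X^i),\\
E^2_s:=\frac1{N^2}\sum_{i,j}(A_{ij}+\delta_{ij})\,\bar K(X^j-X^i)\cdot\nabla f_s(X^i).
\end{gather*}

Now fix $J$ with compact support. As $\nabla V$ is Lipschitz, \eqref{Dh} gives $|\cD h|_*\le C\Gamma_s(f)$, and the same bound holds for $\nabla_{x,y}h$. Also $|(K-J)(z)|\le C(|z|-R-1)_+$. By Minkowski's inequality and Lemma \ref{lem:links},
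\begin{align*}
\|H_s\|&\le C\sn{\nabla f_s},&\|Q_s\|&\le C\Gamma_s(f)\max_i\|d_i(1+d_i+\xi_i)\|\le C\Gamma_s(f),\\
\|E^2_s\|&\le C\sn{\nabla f_s}/N,&\|E^1_s\|&\le C\sn{\nabla f_s}\,(\ep+e^{-as/\ep}).
\end{align*}
So the terms of \eqref{identity} other than the martingales have norm at most $C(\ep+1/N)[f]_{r,t}$.

In $M^0+\ep M^1$, the integrand of each component of $B^i$ is at most $CN^{-1}(1+d_i)(\sn{\nabla f_s}+\ep\sn{\nabla^2f_s})$ in norm. The jumps of $\ep M^2$ are at most $C\ep\sn{\nabla f_s}/N$, and their total rate has expectation at most $CN/\ep$. Hence \eqref{mart} gives
\[
\|M^0+\ep M^1\|^2\le\frac CN[f]_{r,t}^2,\qquad \|\ep M^2\|^2\le\frac{C\ep}N[f]_{r,t}^2.
\]
This proves \eqref{av}.\qed

\subsection{Proof of Lemma \ref{lem:links}}\label{sec:links}
We realise the network inside a free birth-and-death process, as is done for loss networks in \cite{FFG}. The last step is the tree estimate familiar from cluster expansions \cite{KP,Ueltschi}.

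\smallskip
\emph{Step 1: construction.} For each unordered pair $e$, independently, let \emph{proposals} arrive on $(0,\infty)$ as a Poisson process of rate $\nu_f/(N\ep)$. Add a proposal at time $0$ for each initial link. A proposal $\alpha$ has a pair $e_\alpha=\{i,j\}$, an arrival time $s_\alpha$, and two independent marks: $\tau_\alpha$, exponential of rate $\nu_d$, and $\upsilon_\alpha$, uniform on $[0,1]$. Its lifespan is $I_\alpha:=[s_\alpha,s_\alpha+\ep\tau_\alpha)$. It is \emph{accepted} if $s_\alpha=0$, or if $A_{ij}(s_\alpha-)=0$ and $\upsilon_\alpha<\varphi(X^j_{s_\alpha}-X^i_{s_\alpha})$. A link is present exactly during the lifespans of its accepted proposals, and \eqref{slow} is solved between the jumps.

Since exponential variables are memoryless, this produces \eqref{slow}--\eqref{fast}. (All martingales in this paper refer to the natural filtration of $(X,A)$.) The $\sigma$-field $\cG$ generated by all proposals and marks is independent of $(X_0,B)$. Write $\|Z\|_\cG:=\E[Z^2\mid\cG]^{1/2}$.

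Fix a particle $i_0$ and a time $t$, and keep only the finitely many proposals with $s_\alpha\le t$. Write $\alpha\sim\beta$ if $e_\alpha\cap e_\beta\neq\emptyset$ and $I_\alpha\cap I_\beta\ne\emptyset$; in particular $\alpha\sim\alpha$. Add a root $o$, with $o\sim\alpha$ if $i_0\in e_\alpha$ and $t\in I_\alpha$. The number $\hat d$ of proposals adjacent to $o$ is the sum of a binomial variable of mean at most $c_0$ and a Poisson variable of mean at most $\nu_f/\nu_d$. As $d_{i_0}(t)\le\hat d$, the first assertion follows.

\smallskip
\emph{Step 2: expansion over clusters.} If $\alpha$ is accepted, $e_\alpha=\{i,j\}$ and $s\in I_\alpha$, put $\ell_\alpha(s):=|X^j_s-X^i_s|$. Otherwise put $\ell_\alpha(s):=0$. By \eqref{slow} and \ref{H1}, there is $L>0$, depending only on $K$ and $V$, such that for $s\in I_\alpha\cap[0,t]$
\begin{equation}\label{length}
\ell_\alpha(s)\le\ell_\alpha(s_\alpha)+\Delta_\alpha(s)+L\sum_{\beta\sim\alpha}\int_0^s\one_{I_\beta}(r)\big(1+\ell_\beta(r)\big)dr.
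\end{equation}
Here $\Delta_\alpha(s)$ is the modulus of the increment of $\sqrt{2D}(B^j-B^i)$ over $[s_\alpha,s]$, so $\|\Delta_\alpha(s)^2\|_\cG\le C\ep\tau_\alpha$. We have $\ell_\alpha(s_\alpha)\le R$ if $s_\alpha>0$, and $\|\ell_\alpha(0)\|_\cG\le2\mom_2(\rho_0)^{1/2}$ if $s_\alpha=0$. Define
\[
y_\alpha(s):=\one_{I_\alpha}(s)\big(1+\|\ell_\alpha(s)\|_\cG\big),\qquad Y_\alpha(s):=L\sum_{\beta\sim\alpha}\int_0^sy_\beta(r)\,dr.
\]
For $\ep\le1$, \eqref{length} gives $y_\alpha\le\one_{I_\alpha}\big(C(1+\tau_\alpha)+Y_\alpha\big)$. This is a finite Volterra system, and for fixed $N$ the $y_\alpha$ are bounded on $[0,t]$. We may therefore iterate it:
\[
Y_\alpha(t)\le C\sum_{k\ge1}L^k\sum_{\alpha\sim\alpha_1\sim\dots\sim\alpha_k}(1+\tau_{\alpha_k})\int_{t>t_1>\dots>t_k>0}\ \prod_{l=1}^k\one_{I_{\alpha_l}}(t_l)\,dt_l.
\]
Group the chains according to the connected set $\Sigma=\{\alpha,\alpha_1,\dots,\alpha_k\}$, and put $\tau_\Sigma:=\sum_{\beta\in\Sigma}\tau_\beta$. Necessarily $k\ge k_\Sigma:=\max\{1,|\Sigma|-1\}$. For given $\Sigma$ and $k$, sum the integrals over \emph{all} $(\alpha_1,\dots,\alpha_k)\in\Sigma^k$. The integrand becomes symmetric, so the result is at most $(\ep\tau_\Sigma)^k/k!$.

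Let $z_0\in(0,1]$ be the constant chosen in Step 3, and set $\ep_0:=\min\{1,az_0/L\}$. For $\ep\le\ep_0$ we have $z:=L\ep/a\le z_0$, and so
\[
\sum_{k\ge k_\Sigma}\frac{(L\ep\tau_\Sigma)^k}{k!}\le z^{k_\Sigma}e^{a\tau_\Sigma}\le z\,z_0^{|\Sigma|-2}e^{a\tau_\Sigma}.
\]
Since $1+\tau_\Sigma\le Ce^{a\tau_\Sigma}$, it follows that
\[
Y_\alpha(t)\le C\ep\sum_{\Sigma\ni\alpha\text{ connected}}\ \prod_{\beta\in\Sigma}w(\beta),\qquad w(\beta):=z_0e^{2a\tau_\beta}.
\]
Let $\Xi(w)$ be the sum of $\prod_{\beta\in\Sigma}w(\beta)$ over all sets $\Sigma$ of proposals such that $\Sigma\cup\{o\}$ is connected. Let $\alpha\sim o$. We use \eqref{length} again, with the inequality $(\Delta_\alpha-1)_+\le\Delta_\alpha^2$. If $s_\alpha=0$, then $\ep\tau_\alpha>t$, so that $1\le e^{-at/\ep}e^{a\tau_\alpha}$. In all cases,
\[
\|(\ell_\alpha(t)-R-1)_+\|_\cG\le Ce^{-at/\ep}e^{a\tau_\alpha}+C\ep\tau_\alpha+Y_\alpha(t)\le C(\ep+e^{-at/\ep})\,\Xi(w).
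\]
Consequently $\|d_{i_0}(t)\xi_{i_0}(t)\|_\cG\le C(\ep+e^{-at/\ep})\,\hat d^{\,2}\,\Xi(w)$. By the Cauchy--Schwarz inequality, it remains to bound $\E\,\Xi(w)^4$.

\smallskip
\emph{Step 3: the tree estimate.} A union of sets connected to $o$ is connected to $o$. Recording which of four sets contain each element of their union, we get
\[
\Xi(w)^4\le\Xi\big((1+w)^4-1\big)\le\Xi(w'),\qquad w'(\beta):=15z_0e^{\nu_d\tau_\beta/4}.
\]
Let $\Lambda$ be the intensity measure of the proposals. They form a superposition of independent Poisson and Bernoulli processes, so their $k$-th factorial moment measure is at most $\Lambda^{\otimes k}$. Every connected set has a spanning tree. Hence
\[
\E\,\Xi(w')\le\sum_{k\ge0}\frac1{k!}\sum_{\mathcal T}\int\prod_{\{l,l'\}\in\mathcal T}\one_{\{\alpha_l\sim\alpha_{l'}\}}\prod_{l=1}^kw'(\alpha_l)\,\Lambda(d\alpha_l),
\]
where $\alpha_0=o$ and $\mathcal T$ runs over the trees on $\{0,\dots,k\}$. Let $\Theta_j(\alpha)$ be the same sum with $\alpha_0=\alpha$, restricted to trees of height at most $j$. Splitting a tree at its root gives
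\[
\Theta_0=1,\qquad\Theta_{j+1}(\alpha)=\exp\int_{\beta\sim\alpha}w'(\beta)\Theta_j(\beta)\,\Lambda(d\beta).
\]
We claim that $\Theta_j(\alpha)\le e^{\nu_d(1+\tau_\alpha)/4}$, where $\tau_o:=0$. At most $2N$ pairs can carry a proposal $\beta\sim\alpha$. If $\tau_\beta=\tau$, then $s_\beta$ must lie in an interval of length $\ep(\tau_\alpha+\tau)$. So the claim for $j$ implies
\[
\log\Theta_{j+1}(\alpha)\le30z_0e^{\nu_d/4}\int_0^\infty\big(c_0+\nu_f(\tau_\alpha+\tau)\big)\,\nu_de^{-\nu_d\tau/2}\,d\tau\le\frac{\nu_d}4(1+\tau_\alpha),
\]
provided that $z_0$ is small in terms of $c_0,\nu_f,\nu_d$. The claim follows by induction. Letting $j\to\infty$, we obtain $\E\,\Xi(w)^4\le e^{\nu_d/4}$.\qed

\section{The many-particle estimates: proof of \eqref{mfT} and \eqref{mfU}}\label{sec:mf}
We need three lemmata. The first is standard and is proved in Appendix \ref{app:lin}. The other two are proved at the end of this section.

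\begin{lemma}\label{lem:lin}
Let $u:\R^n\to\R^m$ have components in $\cC$. Then $s\mapsto P_{s,t}u$ and $s\mapsto U_{s,t}u$ are admissible. There are $C>0$ and $\gamma\in\R$, independent of the curve $(\zeta_s)$, such that each of these functions $f$ satisfies
\begin{equation}\label{lin}
\begin{split}
\sn{\nabla f_s}&\le Ce^{\gamma(t-s)}\sn{\nabla u},\\
\Gamma_s(f)&\le Ce^{\gamma(t-s)}\Big(\sn{\nabla u}+\min\big\{\sn{\nabla^2u},\,(t-s)^{-1/2}\sn{\nabla u}\big\}\Big).
\end{split}
\end{equation}
Under \ref{H2} one can take $\gamma<0$ for $P_{s,t}$, and also for the semigroup $U_t$ of a stationary solution satisfying \ref{S2}. Under \ref{H2}, moreover, the diffusion $Y$ generated by $\cL_s$ satisfies $\E|Y_t|^2\le\E|Y_0|^2+C$.
\end{lemma}

Let $\|\cdot\|_{C^{1/2}}$ be the sum of the supremum norm and the $\frac12$-H\"older seminorm on $\R^n$.

\begin{lemma}\label{lem:morrey}
If $\eta$ is a random difference of two probability measures, then
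\[
\E\|\bar K\star\eta\|_{C^{1/2}}^2\le C\tn\eta^2.
\]
\end{lemma}

\begin{lemma}\label{lem:attr}
Assume \ref{H2}, and let $\rho_\infty\in\cP_2$ be a stationary solution satisfying \ref{S2}.
\begin{description}
\item[i)] There are $\delta_0,\lambda,C>0$ such that $\W(S_t\zeta,\rho_\infty)\le Ce^{-\lambda t}$ whenever $\zeta\in\cP_2$ and $\W(\zeta,\rho_\infty)<\delta_0$.
\item[ii)] If \ref{S1} holds, the convergence in it is uniform on $\{\zeta\in\cP_2:\mom_1(\zeta)\le M\}$, for every $M$.
\end{description}
\end{lemma}

Given a $1$-Lipschitz $u:\R^n\to\R^m$, let $u^\ep$ be its mollification at scale $\ep$. Thus $|u-u^\ep|_*\le\ep$, $\sn{\nabla u^\ep}\le1$ and $\sn{\nabla^2u^\ep}\le C/\ep$. By \eqref{lin}, both $f_s=P_{s,t}u^\ep$ and $f_s=U_{s,t}u^\ep$ satisfy
\begin{equation}\label{fnorm}
[f]_{r,t}\le Ce^{C(t-r)},\qquad\text{and}\qquad [f]_{r,t}\le C\ \text{ when }\gamma<0.
\end{equation}

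\subsection{Proof of \eqref{mfT}}
We treat two cases together. Either $r=0$ and $\zeta_s=\rho_s$, or $r\ge0$ is arbitrary and $\zeta_s=S_{s-r}\mu_r$. Let $\eta_s=\mu_s-\zeta_s$ and $f_s=P_{s,t}u^\ep$. Then $\ip{\zeta_s,f_s}$ is constant and $g_s=-(\bar K\star\zeta_s)\cdot\nabla f_s$, so \eqref{defect} reads
\begin{equation}\label{frozen}
\ip{\eta_t,u^\ep}=\ip{\eta_r,f_r}+\cR_{r,t}(f)+\int_r^t\ip{\mu_s,(\bar K\star\eta_s)\cdot\nabla f_s}\,ds.
\end{equation}
The first term on the right is controlled by \eqref{init} in the first case, and is zero in the second. Apply \eqref{av}, \eqref{fnorm} and Lemma \ref{lem:morrey}, and take the supremum over $u$:
\[
\tn{\eta_t}\le Ce^{C(t-r)}\theta+C\int_r^te^{C(t-s)}\tn{\eta_s}\,ds.
\]
For fixed $N$ the function $\tn{\eta_s}$ is finite and continuous. Gronwall's lemma gives \eqref{mfT} in the first case. In the second it gives
\begin{equation}\label{restart}
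\sup_{r\ge0}\tn{\mu_{r+T}-S_T\mu_r}\le Ce^{CT}\theta.
\end{equation}

\subsection{Proof of \eqref{mfU}}
Let $\eta_s=\mu_s-\rho_s$.

\smallskip
\emph{Step 1: the first moment.} This step uses \ref{H2} but not \ref{S}. Take $u=|\cdot|$ in the first case of \eqref{frozen}. Since $\gamma<0$ and $\bar K$ is bounded, the integral is bounded by a deterministic constant. Also $\sup_t\mom_2(\rho_t)<\infty$. Therefore
\begin{equation}\label{moment}
\mom_1(\mu_t)\le C+Z_t,\qquad\text{where }\sup_{t\ge0}\|Z_t\|\le C\theta.
\end{equation}
In particular there is $M\ge\mom_1(\rho_0)$ such that $\PP(\mom_1(\mu_t)>M)\le C\theta^2$ for all $t$.

\smallskip
\emph{Step 2: the system is rarely far from equilibrium.} Let $\Wb$ be the Wasserstein distance for the metric $|x-y|\wedge1$. We claim that for every $\delta\in(0,1)$ there are $T=T_\delta$ and $C_\delta$ such that
\begin{equation}\label{rare}
\W(\rho_t,\rho_\infty)\le\delta\quad\text{and}\quad\PP\big(\Wb(\mu_t,\rho_\infty)>\delta\big)\le C_\delta\theta^2\qquad\text{for all }t\ge T.
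\end{equation}
As in \cite{CC}, we reduce to finitely many test functions. Use Kantorovich duality, the Arzel\`a--Ascoli theorem on a large ball, and Markov's inequality outside it. This gives $1$-Lipschitz functions $u_1,\dots,u_k$ such that
\[
\Wb(\zeta,\rho_\infty)\le\delta/3+\max_j|\ip{\zeta-\rho_\infty,u_j}|\qquad\text{whenever }\mom_1(\zeta)\le M.
\]
By Lemma \ref{lem:attr}, choose $T$ such that $\W(S_t\zeta,\rho_\infty)\le\delta/3$ for all such $\zeta\in\cP_2$ and all $t\ge T$. If $\mom_1(\mu_{t-T})\le M$ and $\mom_1(\mu_t)\le M$, then
\[
\Wb(\mu_t,\rho_\infty)\le2\delta/3+\max_j|\ip{\mu_t-S_T\mu_{t-T},u_j}|.
\]
Step 1, \eqref{restart} and Chebyshev's inequality now give \eqref{rare}.

\smallskip
\emph{Step 3: linearisation.} Let $f_s=U_{s,t}f_t$ be built on any curve $(\zeta_s)$. Subtract from \eqref{defect} the same identity for $\rho$, and use $\ip{\eta_s,\cB_sf_s}=\ip{\zeta_s,(\bar K\star\eta_s)\cdot\nabla f_s}$. The result is
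\begin{equation}\label{linearised}
\begin{split}
\ip{\eta_t,f_t}=\ip{\eta_r,f_r}+\cR_{r,t}(f)&+\int_r^t\ip{\eta_s,\big(\bar K\star(\rho_s-\zeta_s)\big)\cdot\nabla f_s}\,ds\\
&+\int_r^t\ip{\mu_s-\zeta_s,(\bar K\star\eta_s)\cdot\nabla f_s}\,ds.
\end{split}
\end{equation}
The increments of $(\bar K\star\eta_s)\cdot\nabla f_s$ are at most $C\Gamma_s(f)\|\bar K\star\eta_s\|_{C^{1/2}}(|x-y|\wedge1)^{1/2}$. By Jensen's inequality,
\begin{equation}\label{quad}
|\ip{\mu_s-\zeta_s,(\bar K\star\eta_s)\cdot\nabla f_s}|_*\le C\Gamma_s(f)\,\|\bar K\star\eta_s\|_{C^{1/2}}\,\Wb(\mu_s,\zeta_s)^{1/2}.
\end{equation}

Take $\zeta_s\equiv\rho_\infty$, $r=T$ and $f_t=u^\ep$. Both $\bar K$ and $\nabla\bar K$ are Lipschitz. So, by \eqref{rare}, the deterministic test function in the first integral of \eqref{linearised} has Lipschitz constant at most $C\delta\Gamma_s(f)$. In \eqref{quad} we distinguish whether or not $\Wb(\mu_s,\rho_\infty)\le\delta$. We use Lemma \ref{lem:morrey} in the first case. In the second we use \eqref{rare} and the deterministic bound $\|\bar K\star\eta_s\|_{C^{1/2}}\le C$. Together, the two integrands have norm at most
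\[
\Gamma_s(f)\big(C\sqrt\delta\,\tn{\eta_s}+C_\delta\theta\big).
\]
By \eqref{fnorm}, $[f]_{T,t}\le C$. Using \eqref{av}, and \eqref{mfT} at time $T$, we conclude that
\[
\tn{\eta_t}\le C_\delta\theta+C\sqrt\delta\sup_{T\le s\le t}\tn{\eta_s},\qquad t\ge T,
\]
with $C$ independent of $\delta$. Choosing $\delta$ with $C\sqrt\delta\le1/2$ gives \eqref{mfU} for $t\ge T$. Earlier times are covered by \eqref{mfT}.\qed

\subsection{Proof of Lemmas \ref{lem:morrey} and \ref{lem:attr}}
\begin{proof}[Proof of Lemma \ref{lem:morrey}]
Let $k$ be a component of $\bar K$ or of $\nabla\bar K$; it is $C^1$ with compact support. For $\delta\in(0,1]$, let $u(y)$ be the vector with entries $\delta^{1/2}k(y-x)$, indexed by the points $x\in\delta\mathbb Z^n$ with $|x|\le1/\delta$. At any $y$, at most $C\delta^{-n}$ entries have non-zero gradient. Hence $\Lip(u)\le C$ and
\[
\E\Big(\delta^n\sum_x|k\star\eta(x)|^{2n}\Big)^{1/n}=\|\ip{\eta,u}\|^2\le C\tn\eta^2.
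\]
Since $k\star\eta$ is continuous, Fatou's lemma as $\delta\to0$ gives $\E\|k\star\eta\|^2_{L^{2n}}\le C\tn\eta^2$. We conclude by Morrey's embedding $W^{1,2n}(\R^n)\subset C^{1/2}(\R^n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:attr}]
Part i) is the principle of linearised stability (compare \cite{Cormier,CC}), and we include its short proof. Let $\omega(t)=\W(S_t\zeta,\rho_\infty)$ and $\lambda=-\gamma>0$. Apply \eqref{linearised} with $S_s\zeta$ in place of $\mu_s$, so that there is no defect, and with $\rho_s=\zeta_s=\rho_\infty$. By \eqref{lin},
\[
\omega(t)\le Ce^{-\lambda t}\omega(0)+C\int_0^te^{-\lambda(t-s)}\big(1+(t-s)^{-1/2}\big)\omega(s)^2\,ds.
\]
Thus the continuous function $\Omega(t)=\sup_{s\le t}e^{\lambda s}\omega(s)$ satisfies $\Omega\le C_1\omega(0)+C_1\Omega^2$ for some $C_1\ge1$. If $0<\omega(0)<\delta_0:=1/(4C_1^2)$, it can never reach the value $2C_1\omega(0)$.

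For ii), let $\zeta'_t$ be the law of the diffusion with drift $-\nabla V+\bar K\star S_t\zeta$ started at the origin. By Lemma \ref{lem:lin}, $\zeta_t'$ lies in a fixed set $\mathcal K=\{\mom_2\le C\}$, and $\W(S_t\zeta,\zeta_t')\le Ce^{\gamma t}\mom_1(\zeta)$ with $\gamma<0$. The set $\mathcal K$ is compact in $(\cP_2,\W)$. The sets
\[
O_T=\{\zeta\in\cP_2:\W(S_t\zeta,\rho_\infty)<\delta_0\text{ for some }t\le T\}
\]
are open and, by \ref{S1}, increase to $\cP_2$. One of them therefore contains all points within some positive distance of $\mathcal K$. So every trajectory started in $\{\mom_1\le M\}$ enters the $\delta_0$-ball around $\rho_\infty$ before a time depending only on $M$, and i) applies.
\end{proof}

\section{Optimality: proof of Theorem \ref{thm:clt} and of Theorem \ref{thm:main} c)}\label{sec:opt}
We use two more lemmata, proved at the end of the section. The first describes the network around a typical particle. For $k\in\{1,2\}$ put
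\[
Z^k_s(\phi):=\frac1N\sum_{i,j_1,\dots,j_k\text{ distinct}}A_{ij_1}(s)\cdots A_{ij_k}(s)\,\phi(X_s^i,X_s^{j_1},\dots,X_s^{j_k}).
\]

\begin{lemma}\label{lem:local}
Let $\phi$ be continuous, with $|\phi(x,y_1,\dots,y_k)|\le C_\phi(1+\max_l|y_l-x|)^2$. Then $\E|Z^k_s(\phi)|\le CC_\phi$. Moreover, for every $s>0$, as $N\to\infty$ and $\ep\to0$,
\[
Z^k_s(\phi)\longrightarrow\int\phi(x,y_1,\dots,y_k)\,\rho_s(dx)\prod_{l=1}^kq(y_l-x)\rho_s(dy_l)\qquad\text{in }L^1(\PP).
\]
\end{lemma}

\begin{lemma}\label{lem:datko}
Assume \ref{H2}, and let $\rho_\infty\in\cP_2$ be a stationary solution. If
\[
\int_0^\infty\ip{\rho_\infty,|\nabla U_su|^2}\,ds<\infty\qquad\text{for every }u\in C_b^2,
\]
then \ref{S2} holds.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:clt}}
Here constants may depend on $t$ and $u$. Apply \eqref{linearised} with $\zeta_s=\rho_s$, $r=0$ and $f_t=u$. The first integral vanishes. By \eqref{quad}, Lemma \ref{lem:morrey} and \eqref{mfT}, the second has $L^1$ norm at most $C\theta\int_0^t(\E\Wb(\mu_s,\rho_s))^{1/2}ds$. This is $o(\theta)$, because \eqref{finite} implies that $\mu_s\to\rho_s$ weakly in probability.

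For the defect we use \eqref{identity} with $J=K$, so that $E^1=0$. Now $h$, $\nabla_{x,y}h$ and $\cD h$ are bounded by $C(1+|y-x|)$. We also have $\sum_jA_{ij}(1+|X^j-X^i|)\le C(d_i+\xi_i)$. By Lemma \ref{lem:links} and It\^o's isometry,
\[
\|\ep M^1\|^2+\|\ep M^2\|^2\le C\ep/N,\qquad\|E^2_s\|\le C/N.
\]
Therefore, up to an error which is $o(\theta)$ in $L^1$,
\[
\ip{\eta_t,u}=\big(\ip{\eta_0,f_0}+M^0\big)+\ep\Big(H_0-H_t+\int_0^tQ_s\,ds\Big).
\]

Put $G_N:=\sqrt N(\ip{\eta_0,f_0}+M^0)$. The bracket of $\sqrt NM^0$ is $v_N=2D\int_0^t\ip{\mu_s,|\nabla f_s|^2}ds$. It is bounded, and it converges in probability to the second term of \eqref{var}. For real $\beta$, the conditional expectation of $\exp(\mathrm i\beta\sqrt NM^0+\beta^2v_N/2)$ given the initial data is $1$. With the central limit theorem for $\sqrt N\ip{\eta_0,f_0}$, this gives $\E e^{\mathrm i\beta G_N}\to e^{-\beta^2\sigma_t^2(u)/2}$.

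It remains to find the limit of the coefficient of $\ep$. Given $X_0$, the mean of $H_0$ is $(N-1)p_N$ times a $U$-statistic, and its conditional variance has expectation $O(1/N)$. Hence $H_0\to c\ip{\rho_0\otimes\rho_0,h_0}$ in probability. By Lemma \ref{lem:local}, $H_t=Z^1_t(h_t)\to\ip{\chi_t,h_t}$. In $Q_s$ we separate from $F^i$ and $F^j$ the contribution of the link $\{i,j\}$ itself. This gives $Q_s=Z^1_s(\phi_1)+Z^2_s(\phi_2)$, where
\begin{align*}
\phi_1(x,y)&=\big(\cD+K(y-x)\cdot\nabla_x+K(x-y)\cdot\nabla_y\big)h_s(x,y),\\
\phi_2(x,y,y')&=K(y'-x)\cdot\nabla_x\big[h_s(x,y)+h_s(y,x)\big].
\end{align*}
Lemma \ref{lem:local} applies to both functions, with $C_\phi$ uniform in $s$. As $\chi_s$ is symmetric, $Q_s\to\ip{\chi_s,(\partial_s+\cL^{(2)}_s)h_s}$ in $L^1$ for each $s>0$. By dominated convergence in $s$, the coefficient of $\ep$ tends to $b_t(u)$ in probability.

For \eqref{lower}, pass to a subsequence along which $N^{-1}/(N^{-1}+\ep^2)\to\vartheta\in[0,1]$. Then $\ip{\eta_t,u}/(N^{-1}+\ep^2)^{1/2}$ converges in law to a variable with second moment $\vartheta\sigma_t^2(u)+(1-\vartheta)b_t(u)^2$. Fatou's lemma concludes the proof.\qed

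\subsection{Proof of Theorem \ref{thm:main} c)}
We take $\ep=\ep_0N^{-2}$, so that the right side of \eqref{old} is at most $2C(\rho_0,u)/N$.

\smallskip
\emph{Step 1: for fixed $N$, the system forgets $\rho_0$.} We use Doeblin's argument. Start the system from any state in a compact set $\mathcal K$. Consider the event that no proposal arrives in $(0,1]$, all links present die before time $1/2$, and $\sup_{s\le1/2}|B_s|\le1$. Its probability is bounded below. On this event $X_{1/2}$ lies in a fixed compact set. On $[1/2,1]$ the particles are then independent diffusions with generator $\cL_V$, whose transition density is continuous and positive. So all the time-one transition probabilities from $\mathcal K$ dominate a common measure, of mass $c_{\mathcal K}>0$.

Let $\pi_t,\pi'_t$ be the laws of $(X_t,A(t))$ for two initial laws $\rho_0,\rho_0'$. By \eqref{moment}, for each $\delta>0$ there is a compact $\mathcal K$ to which all these laws give mass at least $1-\delta$. Fix $r\ge0$, and let $\omega(t)$ be the mass of $(\pi_t-\pi'_{t+r})_+$, which is non-increasing in $t$. If $\omega(t)\ge2\delta$, then the positive and the negative part of $\pi_t-\pi'_{t+r}$ both give $\mathcal K$ mass at least $\delta$. In that case $\omega(t+1)\le\omega(t)-c_{\mathcal K}\delta$. Hence $\omega(t)\to0$, uniformly in $r$. It follows that, for $u\in C^2_b$, the limit $a_N(u)=\lim_{t\to\infty}\E\ip{\mu_t,u}$ exists and does not depend on $\rho_0$.

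\smallskip
\emph{Step 2: global attraction.} By \eqref{old},
\[
\limsup_{t\to\infty}|\ip{\rho_t,u}-a_N(u)|^2\le2C(\rho_0,u)/N\qquad\text{for every }N.
\]
Thus $\ip{\rho_t,u}$ converges to $\lim_Na_N(u)$, which does not depend on $\rho_0$. Since $\sup_t\mom_2(\rho_t)<\infty$, all solutions converge in $\W$ to one measure $\rho_\infty\in\cP_2$. It is stationary because each $S_t$ is continuous. This is \ref{S1}.

\smallskip
\emph{Step 3: linear stability.} Take $\rho_0=\rho_\infty$, and a subsequence along which $Np_N$ converges. As $\sqrt N\ep\to0$, Theorem \ref{thm:clt} shows that $\sqrt N\ip{\mu_t-\rho_\infty,u}$ converges in law to $\mathcal N(0,\sigma_t^2(u))$. By Fatou's lemma and \eqref{old},
\[
2D\int_0^t\ip{\rho_\infty,|\nabla U_su|^2}\,ds\le\sigma^2_t(u)\le2C(\rho_\infty,u)\qquad\text{for all }t>0.
\]
Lemma \ref{lem:datko} gives \ref{S2}.\qed

\subsection{Proof of Lemmas \ref{lem:local} and \ref{lem:datko}}
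\begin{proof}[Proof of Lemma \ref{lem:local}]
We have $|Z^k_s(\phi)|\le CC_\phi N^{-1}\sum_id_i^{k-1}(d_i+\xi_i)^2$, so the first claim follows from Lemma \ref{lem:links}.

Suppose that $\phi\in C_c^\infty$. If $k=2$, we may assume that $\phi$ is symmetric in $y_1,y_2$. By It\^o's formula and \eqref{dA},
\[
dZ^k_s=\frac{k\nu_d}\ep\big(\tilde Z^k_s-Z_s^k\big)ds+e_s\,ds+dM_s.
\]
Here, up to errors bounded by $CN^{-2}\sum_i(1+d_i)^2$,
\[
\tilde Z^1=\frac1{N^2}\sum_{i,j}q(X^j-X^i)\phi(X^i,X^j),\qquad\tilde Z^2=\frac1{N^2}\sum_{i,j,l}A_{ij}\,q(X^l-X^i)\phi(X^i,X^j,X^l).
\]
The motion of the particles contributes $|e_s|\le CN^{-1}\sum_i(d_i^3+d_i|F^i|^2)$, which is bounded in $L^1$. A jump of $A_{ij}$ changes $Z^k$ by at most $C(1+d_i+d_j)/N$. The integrand of $B^i$ is at most $C(d_i^2+\sum_jA_{ij}d_j)/N$, and $\sum_i(\sum_jA_{ij}d_j)^2\le\sum_id_i^4$. So the martingale $M$ satisfies $\frac d{ds}\E\ip M_s\le C/(N\ep)$. Variation of constants yields
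\[
\E\Big|Z^k_s-\int_0^s\frac{k\nu_d}\ep e^{-k\nu_d(s-r)/\ep}\tilde Z^k_r\,dr\Big|\le C\big(e^{-\nu_ds/\ep}+\theta\big).
\]
It therefore suffices to show that $\tilde Z_r^k$ converges in $L^1$ to the stated limit, locally uniformly in $r\in(0,\infty)$. The same is then true of $Z_r^k$.

For $k=1$, approximate $q(y-x)\phi(x,y)$ uniformly by sums of products $\psi(x)\psi'(y)$ of $C_c^\infty$ functions, and use \eqref{finite}. For $k=2$, approximate $q(y'-x)\phi(x,y,y')$ by sums of products $\psi(x,y)\psi'(y')$. These contribute $Z^1_r(\psi)\ip{\mu_r,\psi'}$, and we use the case $k=1$.

Now let $\phi$ be general. The terms of $Z_s^k(\phi)$ which contain a link longer than $R+2$ contribute at most $CN^{-1}\sum_i(d_i\xi_i)^2$. For $s>0$ this tends to zero in $L^1$, by Lemma \ref{lem:links}. Among the other terms, those with $|X^i_s|>\varrho$ contribute at most $C(\E\mom_1(\mu_s)/\varrho)^{1/2}$ in $L^1$, and $\E\mom_1(\mu_s)$ is bounded by \eqref{finite}. The remaining terms involve $\phi$ only on a compact set. There it can be approximated uniformly by $C_c^\infty$ functions satisfying the growth bound with constant $2C_\phi$. Letting $\varrho\to\infty$ finishes the proof.
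\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:datko}]
Let $\mathcal I(u):=(\int_0^\infty\sn{\nabla U_tu}^2dt)^{1/2}$. By \eqref{duhamel}, \eqref{Bbound} and \eqref{lin} for $P$, there is $\gamma<0$ such that
\[
\sn{\nabla U_tu}\le Ce^{\gamma t}\sn{\nabla u}+C\int_0^te^{\gamma(t-s)}\ip{\rho_\infty,|\nabla U_su|^2}^{1/2}ds.
\]
By Young's convolution inequality, $\mathcal I$ is finite on $C_b^2$. It is a supremum of continuous seminorms, so the uniform boundedness principle gives $\mathcal I(u)\le C\|u\|_{C^2_b}$. The series defining $U$ also gives
\[
U_tu=P_tu+\int_0^tU_{t-s}\cB P_su\,ds,\qquad\text{where }\|\cB P_su\|_{C_b^2}\le Ce^{\gamma s}\sn{\nabla u}.
\]
By Minkowski's inequality, $\mathcal I(u)\le C\sn{\nabla u}$ for all $u\in\cC$.

We finish with Datko's argument \cite{Datko}. For $t\ge1$, the semigroup property and \eqref{lin} give
\[
\sn{\nabla U_tu}^2\le C\int_{t-1}^t\sn{\nabla U_su}^2ds\le C\sn{\nabla u}^2.
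\]
So $U_t$ is bounded in the Lipschitz seminorm, uniformly in $t$. Consequently $t\sn{\nabla U_tu}^2\le C\mathcal I(u)^2\le C\sn{\nabla u}^2$. Thus some $U_t$ is a strict contraction for this seminorm, and \ref{S2} follows.
\end{proof}

\appendix
\section{Linear estimates: proof of Lemma \ref{lem:lin}}\label{app:lin}
It suffices to treat $m=1$, since the general case follows by composing $u$ with linear functionals of norm one. The drift $v_s=-\nabla V+\bar K\star\zeta_s$ is jointly continuous. So are its first two spatial derivatives, and these are bounded independently of the curve. By the classical theory of the backward equation \cite[Chapter 5]{Friedman}, $f_s=P_{s,t}u$ is $C^{1,2}$, has bounded first and second derivatives, and solves $(\partial_s+\cL_s)f=0$. Here $g=-(\bar K\star\zeta_s)\cdot\nabla f$. Hence $f$ is admissible and $\sn{\nabla g_s}\le C(\sn{\nabla f_s}+\sn{\nabla^2f_s})$.

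The first bound in \eqref{lin} follows from synchronous coupling. Under \ref{H2} we use reflection coupling instead, following \cite{Eberle}. Until two copies of the diffusion meet, their distance $\varrho$ has martingale part $2\sqrt{2D}$ times a Brownian motion. Its drift is at most $M-\kappa\varrho$, for any $M\ge\kappa'+2\sn{\bar K}$. Let
\[
\psi(\varrho)=\varrho+\alpha(1-e^{-\beta\varrho}),\qquad\beta=\frac{M+1}{4D},\qquad\alpha\beta=Me^{2\beta M/\kappa}.
\]
Then $\varrho\le\psi\le(1+\alpha\beta)\varrho$ and
\[
4D\psi''+(M-\kappa\varrho)\psi'\le M-\kappa\varrho-\alpha\beta e^{-\beta\varrho}\le-\kappa\varrho/2.
\]
So $\E\psi(\varrho_t)$ decays exponentially, which gives the bound with $\gamma<0$. The moment bound follows from $\cL_s|x|^2\le C-\kappa|x|^2$.

For the second derivatives, let first $t-s\le1$. Differentiating the backward equation (after mollification, as for \eqref{Dh}) gives
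\[
\partial_kf_s=P_{s,t}\partial_ku+\int_s^tP_{s,r}(\partial_kv_r\cdot\nabla f_r)\,dr.
\]
The Bismut--Elworthy--Li formula \cite{EL} gives $\sn{\nabla P_{s,r}\phi}\le C(r-s)^{-1/2}\sn\phi$ for $r-s\le1$. We apply this to the integral. To the first term we apply either this or the gradient bound already proved. The second bound in \eqref{lin} follows. For $t-s>1$ we use $f_s=P_{s,s+1}f_{s+1}$, which gives $\sn{\nabla^2f_s}\le C\sn{\nabla f_{s+1}}$.

By \eqref{Bbound} and the bounds for $P$, the iteration of \eqref{duhamel} converges uniformly, together with two spatial derivatives. The source term $\cB_sU_{s,t}u$ and its first two derivatives are bounded and jointly continuous. So $U_{s,t}u$ is a classical solution and is admissible. Its gradient bound follows from Gronwall's lemma, or from \ref{S2} with a negative exponent. Finally,
\[
\sn{\nabla^2U_{s,t}u}\le\sn{\nabla^2P_{s,t}u}+C\int_s^te^{\gamma(r-s)}\sn{\nabla U_{r,t}u}\,dr,
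\]
where $\gamma$ is the exponent for $P$. This gives the second bound for $U$, with a negative exponent under \ref{H2} and \ref{S2}.\qed

\section{Examples in which condition [S] holds}\label{app:ex}
\begin{prop}
Assume \ref{H1} and \ref{H2}. Then \ref{S} holds in each of the following cases:
\begin{description}
\item[i)] $\nabla^2V\ge\kappa I$ with $\kappa>2\Lip(\bar K)$;
\item[ii)] $\nu_f/\nu_d$ is small enough, given $V$, $K$, $\varphi$ and $D$;
\item[iii)] $\bar K=\nabla\Phi$, where $\Phi$ is even and compactly supported, with non-negative Fourier transform.
\end{description}
\end{prop}
Case i) contains the setting of \cite[Theorem 2.1 b)]{BDOZ}. In case iii) the free energy is convex, and convergence to equilibrium in that situation is known; see for instance \cite{Chizat}.

\begin{proof}
Let $C_*$ and $\gamma$ be the constants in the gradient bound for $P$, and let $\ell=\Lip(\bar K)$. Identity \eqref{frozen}, written for two solutions of \eqref{macro}, shows that $\omega(t)=\W(S_t\zeta,S_t\zeta')$ satisfies
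\[
\omega(t)\le C_*e^{\gamma t}\omega(0)+C_*\ell\int_0^te^{\gamma(t-s)}\omega(s)\,ds.
\]
If $\gamma+C_*\ell<0$, then $\omega$ decays exponentially. Since second moments are bounded along trajectories, \ref{S1} follows. By \eqref{duhamel}, $\sn{\nabla U_tu}$ satisfies the same inequality, which gives \ref{S2}. In case i), synchronous coupling gives $C_*=1$ and $\gamma=\ell-\kappa$. In case ii), Appendix \ref{app:lin} gives $C_*$ and $\gamma<0$ uniformly over $\nu_f/\nu_d\le1$, while $\ell$ is proportional to $\nu_f/\nu_d$.

In case iii), $\bar K\star\zeta=-\nabla\Phi*\zeta$. Equation \eqref{macro} is then the Wasserstein gradient flow of the free energy $\int(D\log\rho+V+\frac12\Phi*\rho)\rho$, which is semiconvex and bounded below. By the regularising effect and the energy identity for such flows \cite[Chapter 11]{AGS}, every solution with $\rho_0\in\cP_2$ satisfies
\[
\int_1^\infty\!\!\int|D\nabla\log\rho_t+\nabla V+\nabla\Phi*\rho_t|^2\rho_t\,dx\,dt<\infty.
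\]
Hence every trajectory has a $\W$-limit point $\rho\in\cP_2$ with $D\nabla\rho+\rho\nabla(V+\Phi*\rho)=0$ in distributions. That is, $\rho\propto e^{-(V+\Phi*\rho)/D}$, and $\rho$ is stationary. Two such densities satisfy
\[
D\int(\rho-\rho')\log(\rho/\rho')=-\int(\rho-\rho')\,\Phi*(\rho-\rho')\le0,
\]
so they coincide. Call this density $\rho_\infty$.

The corresponding generator $\cL$ is symmetric in $L^2(\rho_\infty)$. Integration by parts gives $\cB=\mathcal M\cL$, where $\mathcal M\phi=D^{-1}\Phi*(\phi\rho_\infty)$ is a bounded non-negative operator on $L^2(\rho_\infty)$. So $f_t=U_tu$ solves $\partial_tf=(I+\mathcal M)\cL f$, and
\[
\frac d{dt}\big(f_t,(I+\mathcal M)^{-1}f_t\big)_{L^2(\rho_\infty)}=-2D\ip{\rho_\infty,|\nabla f_t|^2}.
\]
Lemma \ref{lem:datko} gives \ref{S2}. Every trajectory comes arbitrarily close to $\rho_\infty$, so Lemma \ref{lem:attr} i) gives \ref{S1}.
\end{proof}

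\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{Ayi} N. Ayi, Mean-field limits for interacting particle systems on general adaptive dynamical networks, arXiv:2601.03742.
\bibitem{BCDPZ} J. Barr\'e, J. A. Carrillo, P. Degond, D. Peurichard, E. Zatorska, Particle interactions mediated by dynamical networks: assessment of macroscopic descriptions, \emph{J. Nonlinear Sci.} 28 (2018).
\bibitem{BDZ} J. Barr\'e, P. Degond, E. Zatorska, Kinetic theory of particle interactions mediated by dynamical networks, \emph{Multiscale Model. Simul.} 15 (2017).
\bibitem{BDOZ} J. Barr\'e, P. Dobson, M. Ottobre, E. Zatorska, Fast non mean-field networks: uniform in time averaging, \emph{SIAM J. Math. Anal.} 53 (2021); arXiv:2003.14230.
\bibitem{CNP} J. Cabrera-Nyst, D. Poyato, Mean field limit of non-exchangeable interacting diffusions on co-evolutionary networks, arXiv:2606.21556.
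\bibitem{CC} S. Chan-ashing, Q. Cormier, Metastable confinement of particle systems near linearly stable McKean--Vlasov equilibria, arXiv:2610.13655.
\bibitem{Chizat} L. Chizat, Mean-field Langevin dynamics: exponential convergence and annealing, \emph{Trans. Mach. Learn. Res.} (2022).
\bibitem{Cormier} Q. Cormier, On the stability of the invariant probability measures of McKean--Vlasov equations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} (2025).
\bibitem{CDGOS} D. Crisan, P. Dobson, B. Goddard, M. Ottobre, I. Souttar, Poisson equations with locally-Lipschitz coefficients and uniform in time averaging for stochastic differential equations via strong exponential stability, arXiv:2204.02679.
\bibitem{Datko} R. Datko, Uniform asymptotic stability of evolutionary processes in a Banach space, \emph{SIAM J. Math. Anal.} 3 (1972).
\bibitem{DT} F. Delarue, A. Tse, Uniform in time weak propagation of chaos on the torus, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 61 (2025); arXiv:2104.14973.
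\bibitem{DEGZ} A. Durmus, A. Eberle, A. Guillin, R. Zimmer, An elementary approach to uniform in time propagation of chaos, arXiv:1805.11387.
\bibitem{Eberle} A. Eberle, Reflection couplings and contraction rates for diffusions, \emph{Probab. Theory Related Fields} 166 (2016).
\bibitem{EL} K. D. Elworthy, X.-M. Li, Formulae for the derivatives of heat semigroups, \emph{J. Funct. Anal.} 125 (1994).
\bibitem{FM} B. Fernandez, S. M\'el\'eard, A Hilbertian approach for fluctuations on the McKean--Vlasov model, \emph{Stochastic Process. Appl.} 71 (1997).
\bibitem{FFG} R. Fern\'andez, P. A. Ferrari, N. L. Garcia, Loss network representation of Peierls contours, \emph{Ann. Probab.} 29 (2001).
\bibitem{FZ} N. Fournier, D. Zhou, Mean-field theory via dissociated arrays for particle systems interacting through noisy weights, arXiv:2606.12135.
\bibitem{Friedman} A. Friedman, \emph{Stochastic Differential Equations and Applications}, Vol.~1, Academic Press, 1975.
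\bibitem{HJL} Z. Huang, S. Jin, L. Li, Mean field error estimate of the random batch method for large interacting particle system, arXiv:2403.08336.
\bibitem{KP} R. Koteck\'y, D. Preiss, Cluster expansion for abstract polymer models, \emph{Comm. Math. Phys.} 103 (1986).
\bibitem{LLF} D. Lacker, L. Le Flem, Sharp uniform-in-time propagation of chaos, \emph{Probab. Theory Related Fields} (2023); arXiv:2205.12047.
\bibitem{LRW} D. Lacker, K. Ramanan, R. Wu, Local weak convergence for sparse networks of interacting processes, \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{LWJ} L. Li, Y. Wang, S. Jin, Propagation of chaos and approximation error of random batch particle system in the mean field regime, arXiv:2505.12172.
\bibitem{ORS} R. I. Oliveira, G. H. Reis, L. M. Stolerman, Interacting diffusions on sparse graphs: hydrodynamics from local weak limits, \emph{Electron. J. Probab.} 25 (2020).
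\bibitem{PS} G. A. Pavliotis, A. M. Stuart, \emph{Multiscale Methods: Averaging and Homogenization}, Springer, 2008.
\bibitem{Pinelis} I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, \emph{Ann. Probab.} 22 (1994).
\bibitem{SS} K. Schuh, I. Souttar, Conditions for uniform in time convergence: applications to averaging, numerical discretisations and mean-field systems, arXiv:2412.05239.
\bibitem{Sznitman} A.-S. Sznitman, Topics in propagation of chaos, in Lecture Notes in Math. 1464, Springer, 1991.
\bibitem{Ueltschi} D. Ueltschi, Cluster expansions and correlation functions, \emph{Moscow Math. J.} 4 (2004).
\bibitem{XZ} L. Xie, X. Zhang, Uniform-in-time diffusion approximations for multiscale stochastic systems, arXiv:2604.00692.
\end{thebibliography}
\end{document}
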